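\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\newcommand{\head}[1]{\vspace{10pt}\noindent\textbf{#1}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The Picard numbers of smooth, complete toric varieties with no nontrivial nef line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a smooth, complete toric variety of dimension $n\ge1$ and Picard number $\rho$ with no nontrivial nef line bundles exists if and only if $n\ge3$ and $\rho\ge5$. The main step is to compute the nef cone of every nonprojective smooth, complete toric variety of Picard number four.
\end{abstract}

A line bundle on a complete variety is nef if it has nonnegative degree on each curve. On a toric variety such a bundle is globally generated, so a nontrivial one exists exactly when there is a nonconstant morphism to a projective space. Fujino conjectured that smooth, complete toric varieties always have one \cite{Fujino}, and Payne disproved this with a threefold of Picard number $11$ \cite{Payne}. Fujino and Payne then showed that three-dimensional counterexamples exist precisely for Picard number at least $5$ \cite{FP}. Fujino and Sato gave counterexamples of Picard number at least $6$ in each higher dimension \cite[5.2]{FS1}. In the other direction, Kleinschmidt and Sturmfels proved that smooth, complete toric varieties of Picard number at most $3$ are projective \cite{KS}. In dimension four and above, this leaves Picard numbers $4$ and $5$. We settle both.

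\begin{theorem}\label{main}
There is a smooth, complete toric variety of dimension $n\ge1$ and Picard number $\rho$ with no nontrivial nef line bundles if and only if $n\ge3$ and $\rho\ge5$.
\end{theorem}

The examples are easily obtained from those of \cite{FP}. The substance of the theorem is that Picard number four never occurs, although there are nonprojective varieties with this Picard number in every dimension $n\ge 3$.

\begin{theorem}\label{four}
Let $X$ be a smooth, complete, nonprojective toric variety of Picard number four, of any dimension. Then the nef cone of $X$ is two-dimensional and contains a big class.
\end{theorem}

Choi, Jang, and Vall\'ee have classified the smooth, complete toric varieties of Picard number four in terms of $59$ seeds and wedge operations \cite{CJV}. Our proof uses neither that classification nor any machine computation. We work with the Gale dual of the fan, as in \cite{BH} and \cite{RT}, and detect nonprojectivity by adding convexity inequalities, as in \cite{Payne} and \cite{FP}. Helly's theorem bounds the number of inequalities that are needed. This allows us to find the minimal nonprojective invariant subvarieties, and these turn out to determine the nef cone.

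\head{Weights and frames.}
Let $X=X(\Delta)$ be smooth and complete, and let $W$ be the set of its prime invariant divisors. We call them \emph{weights}, and identify them in formulas with their classes in $\Lambda=\operatorname{Pic}X$. Let $v_w$ be the ray generator corresponding to $w$. Linear forms $s$ on $\Lambda_\R$ correspond to relations $\sum s(w)v_w=0$. A \emph{frame} is the complement in $W$ of the set of rays of a maximal cone. Frames have the following standard properties.

\begin{itemize}
\item[(A)] Each frame $B$ is a basis of $\Lambda$. For $w\notin B$ there is exactly one $b\in B$ such that exchanging $b$ for $w$ gives a frame. We say that $w$ \emph{replaces} $b$ in $B$. The coefficient of $b$ in the expansion of $w$ is then $1$.
\item[(B)] No nonzero form is $\ge0$ on one frame and $\le0$ on another.
\item[(C)] Some form $h$ is positive on all weights.
\end{itemize}
Indeed, (A) expresses smoothness and the wall relations, (B) says that distinct cones have disjoint relative interiors, and (C) follows from completeness. The nef cone is the intersection of the cones spanned by the frames, and $X$ is projective if and only if their interiors have a common point.

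\head{Examples.}
Choose a weight $w$, and put $v'=(v_w,-1)$ and $v''=(0,1)$ in $\Z^n\oplus\Z$. In each maximal cone containing $v_w$, substitute the pair $v',v''$ for $v_w$. To each other maximal cone, adjoin either $v'$ or $v''$. The resulting fan is Ewald's canonical extension, which is smooth and complete \cite{Ewald,CP}. Its weights are those of $X$ with $w$ repeated, and its frames are those of $X$, using either copy of $w$. So it has the same Picard group and nef cone as $X$, and dimension $n+1$.

By \cite[Example 1]{FP}, for each $\rho\ge5$ there is a smooth, complete toric threefold of Picard number $\rho$ with zero nef cone. Repeated extension gives the examples required in Theorem~\ref{main}. Complete toric curves and surfaces are projective, so the rest of Theorem~\ref{main} follows from \cite{KS} and Theorem~\ref{four}.

\head{Minimal nonprojective subvarieties.}
From now on $\Lambda$ has rank four. Suppose $W'\subset W$ contains a frame. The frames in $W'$ correspond to the fixed points of an invariant subvariety $V$ of dimension $|W'|-4$, namely the intersection of the divisors outside $W'$. When $V$ is a surface, we obtain the following.

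\begin{itemize}
\item[(D)] If $|W'|=6$, the complements in $W'$ of the frames are the edges of a polygon, whose vertices are the weights that do not lie in all of these frames.
\end{itemize}
We note two consequences, which we also cite as (D). Let $w$ and $w'$ replace $b$ and $b'$ in a frame $B$. If $b=b'$, the polygon is a triangle, so no frame in $B\cup\{w,w'\}$ contains both $w$ and $w'$. If the polygon is a quadrilateral, then both exchanges can be made at once, so by (A) either the coefficient of $b'$ in $w$ or that of $b$ in $w'$ is zero.

In general, $\operatorname{Pic}V$ is the quotient of $\Lambda$ by the weights that lie in all frames of $W'$. Lifting an ample class and adding large multiples of these weights, we see that $V$ is projective if and only if the cones spanned by the frames of $W'$ have a common interior point. If $V$ is not projective, then $\operatorname{Pic}V=\Lambda$ by \cite{KS}, and $W'$ is the set of weights of $V$.

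\begin{proposition}\label{minimal}
Suppose that $X$ is nonprojective and that all of its proper invariant subvarieties are projective. Then $\Lambda$ has a basis $H,E_1,E_2,E_3$ in which the weights are
\[
e_i=H-E_i,\qquad f_i=E_i,\qquad c_i=e_{i-1}+e_{i+1}-e_i-\kappa f_i\qquad(i\in\Z/3),
\]
with $\kappa=1$ or $2$, and the sets
\[
B_i=\{e_1,e_2,e_3,f_i\},\qquad C_i=\{c_i,e_i,f_i,e_{i+1}\}
\]
are frames. When $\kappa=2$, the three $c_i$ are a single weight.
\end{proposition}

Oda's threefold is the only nonprojective smooth, complete toric threefold of Picard number four \cite[Theorem 9.6]{Oda}, and it has this form with $\kappa=2$; its fan is listed in \cite[Example 4.1]{FS2}. So, in proving the proposition, we assume that $|W|\ge8$. We will arrive at $\kappa=1$, where $X$ is a fivefold.

Call a nonzero form $s$ \emph{effective} if it is $\ge0$ on some frame, and let $U(s)$ be the intersection of all such frames. By (B), an effective form is positive on some weight of every frame. An \emph{obstruction} of length $k$ is a list of effective forms $s_1,\dots,s_k$ whose sum is $\le0$ on $W$. An obstruction rules out an ample class. If a weight $w$ belonged to no $U(s_i)$, the same forms would be an obstruction for $W\setminus\{w\}$. Hence, by minimality,
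\begin{equation}\label{cover}
W=U(s_1)\cup\dots\cup U(s_k)\qquad\text{for every obstruction.}
\end{equation}

Call an effective form $r$ \emph{contractible} if every frame on which $r\ge0$ has exactly one weight with $r>0$; compare \cite{Casagrande}. Write such a frame as $T\cup p$ with $r(p)>0$, and call $T$ a \emph{triple} of $r$. Any other weight with $r>0$ must replace $p$. We may therefore normalize $r$ so that it is integral and all of its positive values on $W$ are $1$, and then $T\cup p$ is a frame whenever $r(p)=1$. There are at least two such $p$, since no weight lies in every frame, so $U(r)\subset T$. A weight outside $T$ with $r=0$ replaces an element of $T$, giving another triple.

\begin{lemma}\label{helly}
The least length $k$ of an obstruction is $3$ or $4$. If $k=4$, some obstruction consists of four contractible forms. If $k=3$, some obstruction of length three contains two contractible forms.
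\end{lemma}

\begin{proof}
By (B), $k\ge3$. The forms in the dual bases of the frames define open half-spaces of the affine three-space $\{h=1\}$ with empty intersection. By Helly's theorem, at most four of them already have empty intersection. A positive combination of these forms is a nonpositive multiple of $h$, so $k\le4$.

Fix one member $s_k$ of a shortest obstruction. Consider all solutions of
\[
s_1+\dots+s_{k-1}+s_k+\varepsilon h=0
\]
in which $\varepsilon\ge0$ and each $s_i$ is $\ge0$ on some frame. They form a nonempty finite union of polyhedra. This set is bounded, and no $s_i$ is zero in a solution, since otherwise there would be a shorter obstruction. Among the solutions with $\varepsilon$ maximal, take one of maximal Euclidean norm.

For each $i<k$, choose any frame on which $s_i\ge0$, and expand $s_i$ in the dual basis. If at least four nonzero terms occur in all, then these terms and $h$ are linearly dependent. We can then move the solution in two opposite directions, which contradicts its choice. So at most three terms occur. Thus $s_1,s_2,s_3$ are contractible if $k=4$, and one of $s_1,s_2$ is contractible if $k=3$. Now repeat the argument with a contractible form as the fixed member.
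\end{proof}

The next lemma is used for both values of $k$. Suppose $r,r'$ are contractible, and $a,a'$ are weights on which $(r,r')$ equals $(1,0)$ and $(0,1)$. For any weight $w$, put
\[
\bar w=w-r(w)a-r'(w)a'.
\]

\begin{lemma}\label{shared}
Let $T=\{c,a',b'\}$ and $T'=\{c,a,b\}$ be triples of $r$ and $r'$, with $r(b)=-\beta<0$ and $r'(b')=-\beta'<0$. Then $\bar b=\bar b'+\gamma c$ for an integer $\gamma$. Each weight $x$ with $r(x)=1$ and $r'(x)<0$ is of one of two kinds.
\begin{itemize}
\item \emph{Straight:} $\{x,a',b,c\}$ is a frame and $\bar x\in\Z c$.
\item \emph{Bent:} $\{a,x,a',b\}$ and $\{x,a',b,b'\}$ are frames, $\bar x\in c+\Z\bar b$, and $\bar b+\beta\bar x\in c+\Z\bar b'$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim holds because $b$ replaces $b'$ in $T\cup a$. In $T'\cup a'$, the weight $x$ cannot replace $a'$, since $r'$ is effective, or $b$, since $r$ is contractible. So it replaces $a$ or $c$. Likewise $b$ replaces $b'$ or $c$ in $T\cup x$. In each case the first alternative holds exactly when $\{x,a',b,c\}$ is a frame. Now apply (A), noting that $b=\bar b+\beta\bar x$ modulo $x$ and $a'$.
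\end{proof}

The lemma applies symmetrically to a weight $x'$ with $r'(x')=1$ and $r(x')<0$. We always write $r'(x)=-m$ and $r(x')=-m'$, so that
\begin{equation}\label{xx}
x'=\bar x'+m'\bar x-m'x-(mm'-1)a'.
\end{equation}

\head{Obstructions of length four.}
We show that $k=4$ is impossible. Suppose it occurs, and take contractible forms with $\sum_{i=1}^4\lambda_ir_i\le0$ on $W$ and all $\lambda_i>0$. In this part, $i,j,k,l$ denote $1,2,3,4$ in some order.

Every frame has a weight on which $(r_j,r_k)$ is $(1,0)$, $(0,1)$, or $(1,1)$. Otherwise $r_j,r_k,-r_j-r_k$ would be a shorter obstruction. Let $T$ be a triple of $r_i$. A frame on which $r_l\ge0$ contains a weight $p$ with $r_i(p)=1$. In the frame $T\cup p$, the weight just described must have $r_l<0$, so it lies in $T$.

Let $F_j$ be the set of weights with $r_j<0$. We have shown that each triple of $r_i$ has one weight in each of $F_j,F_k,F_l$. By \eqref{cover}, every weight is in some triple. So the $F_j$ partition $W$, and on a weight of $F_j$ the other three forms take the values $0$ and $1$, with both values occurring. A weight of $F_j$ with $r_i=0$ can be substituted for the $F_j$-weight of any triple of $r_i$. We also note the following.
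\begin{itemize}
\item[($*$)] A frame disjoint from $F_j$ contains a triple of $r_j$. So, if it meets $F_i$ in a single weight, then $r_j$ vanishes on that weight.
\end{itemize}

Every triple $T_l$ of $r_l$ has a weight with $r_i=1$. If not, then $r_l(q)=1$ implies $r_i(q)=1$, because $T_l\cup q$ is a frame. For a triple $T_i$ of $r_i$, the nonzero form $r_i-r_l$ is then $\ge0$ on $T_i\cup q$ and $\le0$ on $T_l\cup q$, contrary to (B).

Draw an arrow $j\to k$ if some weight of $F_j$ has $r_k=1$ and $r_i=r_l=0$. There are no opposite arrows $j\to k\to j$, since the two weights would lie in a triple of $r_l$ on which $r_i\le0$. No vertex $i$ has three outgoing arrows either. Indeed, the weights giving $i\to k$ and $i\to l$ would lie in triples of $r_l$ and $r_k$ that omit the weight giving $i\to j$, contrary to \eqref{cover}.

Suppose a weight $c$ gives an arrow $j\to k$. Apply Lemma~\ref{shared} to triples of $r=r_i$ and $r'=r_l$ that contain $c$. Here
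\[
a,a'\in F_k,\qquad b,x'\in F_i,\qquad b',x\in F_l.
\]
There cannot be both a straight $x$ and a straight $x'$. For then \eqref{xx} shows that $x'$ replaces $c$ in $T\cup x$ and that $c=\bar x'+m'\bar x$. By ($*$), $r_j$ vanishes on $x'$ and $a'$, and symmetrically on $x$ and $a$. Hence $r_j(c)=0$, which is false.

After exchanging $i$ and $l$ if necessary, every $x\in F_l$ with $r_i(x)=1$ is bent. If there is no such $x$, then the $F_l$-weights in triples of $r_k$ and $r_j$ give
\begin{equation}\label{arrows}
l\to j\quad\text{and}\quad l\to k.
\end{equation}
Otherwise, ($*$) applied to the two frames of Lemma~\ref{shared} shows that $r_j$ vanishes on $b$, on $a'$, and on every such $x$. This gives $i\to k$ and $k\to l$, and the $F_l$-weight in a triple of $r_k$ gives $l\to i$ or $l\to j$.

In both cases $k$ receives two arrows, so every vertex that receives one arrow receives at least two. In the second case, suppose $l\to j$. The second arrows into $j$ and $l$ must both come from $i$, which then has three outgoing arrows. The same happens to $j$ if $l\to i$. So \eqref{arrows} holds for every arrow $j\to k$ and a suitable $l$. Applying it in turn to $l\to j$ and $l\to k$ gives three arrows out of $i$. Therefore there are no arrows at all.

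Now each weight is annihilated by exactly one of the four forms. Let $T=\{w_2,w_3,w_4\}$ be a triple of $r_1$, with $r_j(w_j)=-\beta_j$. Choose $p,q\in F_2$ with $r_3(p)=r_4(q)=0$. By ($*$), a weight $y\in F_1$ cannot replace $w_3$ or $w_4$ in $T\cup p$ or in $T\cup q$. So it replaces $w_2$ in both. Comparing its two expansions gives $p-q=\mu w_3+\nu w_4$ with $\mu,\nu\in\Z$. Evaluating $r_3$ and $r_4$, we find
\[
\mu(\beta_3\beta_4-1)=\beta_4-1,
\]
so $\beta_3=1$ or $\beta_4=1$. By symmetry, two of the $\beta_j$ equal $1$, say $\beta_3$ and $\beta_4$. Then $(r_1,\dots,r_4)$ is $(0,2,0,0)$ on $w_3+w_4$, which contradicts $\sum\lambda_ir_i\le0$.

\head{Obstructions of length three.}
By Lemma~\ref{helly}, there are now contractible forms $r,r'$, a positive combination of which is $\le0$ on some frame. Their values are integers at most $1$, so $s=-r-r'$ is $\ge0$ on that frame. Thus $r,r',s$ is an obstruction.

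Choose triples $T$ and $T'$ of $r$ and $r'$, and put $S=W\setminus(T\cup T')$. By \eqref{cover}, $S\subset U(s)$. In particular, no weight has $r=r'=1$. Each of $r,r',s$ is positive somewhere on every frame. It follows that $r'$ takes both the value $1$ and a negative value on $T$, and that the same holds for $r$ on $T'$. It also follows that $S$ contains weights $x$ and $x'$ with $r(x)=1$ and $r'(x')=1$. Statements about $x$ and $x'$ below apply to any such weights, and $\equiv$ denotes congruence modulo $x$ and $x'$.

Let $R$ be the set of weights of $T\cup T'$ with $s\ge0$. Every frame in $S\cup R$ contains $S$, and by (A) every weight of $R$ lies in such a frame. Hence
\[
S=\{x,x'\}\qquad\text{or}\qquad S=\{x,x',d\}.
\]
In the second case, $S\cup y$ is a frame for every $y\in R$, so there is an integral form $g$ with
\[
g=0\text{ on }S,\qquad g=1\text{ on }R.
\]

\step{Case 1: some weight $c$ has $r(c)=r'(c)=0$.}
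Choose both triples to contain $c$, and use the notation of Lemma~\ref{shared}. Then $R=\{b,b',c\}$, and $|S|=3$ because $|W|\ge8$. We cannot have $r(d)=r'(d)=0$, since $d$ would replace $c$ in both triples, contrary to \eqref{cover}. Note that $x'$ replaces $b'$ or $c$ in $T\cup x$, and $x$ replaces $b$ or $c$ in $T'\cup x'$.

First, $\bar x$ and $\bar x'$ are not both in $\Z c$. Otherwise, by \eqref{xx}, $\{x,x',a',b'\}$ is a frame and $c\equiv(mm'-1)a'$. Since $x,x',c$ are part of a basis, $c\equiv a'$. Since $a'$ replaces $d$ in $S\cup b'$, we get $c\equiv a'\equiv d+b'$. The form dual to $d$ in the basis $S\cup c$ is then $\le0$ on $\{x,x',a',b'\}$, contrary to (B).

Second, $x$ and $x'$ are not both bent. Otherwise $b'$ replaces $a$ in $\{a,x,a',b\}$, and $x'$ does not, by (D) and the frame $\{a,x',b,b'\}$. So $\{x,x',a',b\}$ is not a frame, and $x'$ must replace $b$ in $\{x,a',b,b'\}$. Thus $x'$ replaces $c$ in $T\cup x$. By \eqref{xx}, $\bar x\in\Z\bar b'$, and Lemma~\ref{shared} gives $\gamma=1$. Symmetrically, $\gamma=-1$.

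We may therefore assume that $x$ is straight and $x'$ is bent. Then, for integers $k$ and $n\ne0$,
\[
\bar x=kc,\qquad \bar x'=c+n\bar b',\qquad \gamma(1+\beta'n)=\beta'-1.
\]
If $x'$ replaces $c$ in $T\cup x$, then $k=0$. In that case $x=m\bar x'$ modulo $a$ and $x'$, so $m=1$ by (A), and $x=a-a'$.

If $x'$ replaces $b'$, then $n=1$, so $\beta'=1$ and $\gamma=0$. Modulo $a$ and $x'$, we have
\[
x=mb+(k+m)c=(k+m)b'-(2k+m)b.
\]
Applying (A) to $T'\cup x'$ and to $\{a,x',b,b'\}$ gives $k=1-m$ or $(k,m)=(-1,1)$. Applying $g$ to $\bar b=\bar b'$ and to the formulas for $\bar x$ and $\bar x'$ gives
\[
g(a')=\beta g(a),\qquad k=(m\beta-1)g(a),\qquad (m'-2\beta)g(a)=2.
\]
If $k=1-m\ne0$, then $\beta=1$, $g(a)=-1$, and $m'=0$, which is absurd. If $(k,m)=(-1,1)$, then $\beta=m'=2$. So only two possibilities remain:
\[
x=a-a',\qquad\text{or}\qquad x=a-a'-c\ \text{ and }\ x'=a'-2a+\bar b+c.
\]

Consider the second, in which $\gamma=0$, $x'$ replaces $b'$ in $T\cup x$, and $x$ replaces $b$ in $T'\cup x'$. If $r(d)=1$ or $r'(d)=1$, the same analysis applies with $d$ in place of $x$ or $x'$. It shows that $d$ equals $x$, $x+c$, or $x'$, whereas $S\cup c$ is a basis. So $r(d),r'(d)\le0$, and by (D) the weight $d$ replaces $c$ in both $T\cup x$ and $T'\cup x'$. The two coefficients of $c$ differ by $r(d)+r'(d)\ne0$, contrary to (A).

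Now let $x=a-a'$. Then $x$ replaces $a$ in the frame $\{a,a',x',b'\}$, so $x'$ replaces $c$ in $T\cup x$. Suppose $x$ replaced $b$ in $T'\cup x'$. Then $n=1$, and the form dual to $b'$ in the frame $\{x,x',a',b'\}$ would be $\le0$ on the frame $\{x,x',a,c\}$. So $x$ replaces $c$, which gives $\gamma=0$.

If $r(d)=1$, then $d=x$, which is impossible. If $r'(d)=1$, then $d$ replaces $c$ in $T\cup x$, as $x'$ does, contrary to (D). So $r(d),r'(d)\le0$, and by (D) the weight $d$ replaces $b'$ in $T\cup x$ and $b$ in $T'\cup x'$. The two coefficients differ by $nr'(d)$, so $r'(d)=0$. Then $\{c,a,d\}$ is a triple of $r'$, and $b$ violates \eqref{cover}. Case 1 does not occur.

\smallskip
From now on $T$ and $T'$ are disjoint, and each has one or two weights in $R$. If $d$ exists, then $r(d)$ and $r'(d)$ are nonzero. Otherwise $d$ would replace an element of $T$ or $T'$, and that element would violate \eqref{cover}.

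\step{Case 2: $T=\{a',b_1',b_2'\}$ and $T'=\{a,b_1,b_2\}$, with $b_j,b_j'\in R$.}
The polygon of $T\cup T'$ is a quadrilateral. By (D), we may number the weights so that $b_j$ replaces $b_j'$ in $T\cup a$ and
\[
\bar b_1=\bar b_1',\qquad \bar b_2=\bar b_2'+k\bar b_1'.
\]
Write $\bar x=p\bar b_1'+q\bar b_2'$ and $r(b_j)=-\beta_j$. Modulo $x$ and $a'$, we have $b_j=\bar b_j+\beta_j\bar x$. There are four possibilities for the weights that $b_1$ and $b_2$ replace in $T\cup x$.
\begin{itemize}
\item They replace $b_1'$ and $b_2'$. Then $\bar x=0$.
\item Both replace $b_2'$. Then $\beta_1q=1$ and $q=0$, which is absurd.
\item They replace $b_2'$ and $b_1'$. Then $\{x,a',b_1,b_2\}$ is a frame, by (D). It is reached from $T\cup a$ by two sequences of exchanges that put $b_1,b_2$ in opposite orders. This is impossible, since exchanges preserve determinants.
\item Both replace $b_1'$. Then $p=0$ and $k=1$. In $T'\cup a'$, the weight $x$ does not replace $a$, by (D). It does not replace $b_2$, since $\{a,x,a',b_1,b_2'\}$ would contain three frames. So it replaces $b_1$, and $q=-1$.
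\end{itemize}
Thus $\bar x\in\{0,-\bar b_2'\}$, and symmetrically $\bar x'\in\{0,-\bar b_2\}$. Hence $h(\bar x)$ and $h(\bar x')$ are $\le0$, and \eqref{xx} gives $h(x')<0$. Case 2 does not occur.

\smallskip
In the two remaining cases we may assume that $T=\{a_1',a_2',b'\}$, with $r'$ taking the values $1,1,-\beta'$. We write vectors of $\ker r$ in this basis. For $r(p)=1$ and $r(y)<0$, put
\[
u(p,y)=y-r(y)p\in\ker r.
\]
Say that $y$ has \emph{type} $1$, $2$, or $3$ at $p$ if it replaces $a_1'$, $a_2'$, or $b'$ in $T\cup p$. The corresponding coordinate of $u(p,y)$ is then $1$. We need three observations.
\begin{itemize}
\item[(E)] Let $r(p)=r(q)=1$, and let $y\in R$ have type $j\le2$ at $p$. If $y$ has type $j$ at $q$, then neither set $\{p,q,y,a_i'\}$ is a frame. If it has type $3$ at $q$, only the one with $i\ne j$ is a frame. If it has type $3-j$, both are.
\item[(F)] If a weight with $r'<0$ replaces the same $t\in T'$ in $T'\cup a_1'$ and in $T'\cup a_2'$, then $a_1'-a_2'$ lies in the span of $T'\setminus\{t\}$.
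\item[(G)] If $x'$ has type $1$ and $y$ has type $3$ at $x$, and $\{x,x',y,b'\}$ is a frame, then $a_1'$ replaces $b'$ in that frame.
\end{itemize}
For (E), draw the polygon of $T\cup\{p,q,y\}$, in which $\{a_1',a_2'\}$ cannot be an edge because $r'$ is effective. For (F), subtract the two expansions of the weight. For (G), the polygon of $T\cup\{x,x',y\}$ must be the pentagon $b',x',y,a_1',a_2'$.

\step{Case 3: $T'=\{a,b_1,b_2\}$, with $r(b_j)=-\beta_j<0$.}
The polygon of $T\cup T'$ is a pentagon, and we may assume that $b_j$ has type $j$ at $a$. The vectors $L_j=u(a,b_j)$ lie in $\ker r'$, so
\begin{equation}\label{L}
L_1=(1,\ \beta'n_1-1,\ n_1),\qquad L_2=(\beta'n_2-1,\ 1,\ n_2)
\end{equation}
for integers $n_j$. Let $\varphi(t_1,t_2,t_3)=t_3-n_2t_2$ be the coefficient of $b'$ in the basis $a_1',L_2,b'$. Since $b_1$ replaces $b'$ in $\{a,a_1',b_2,b'\}$, we have $\varphi(L_1)=1$. Equivalently,
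\begin{equation}\label{pent}
(\beta'n_1-1)(\beta'n_2-1)=1-\beta'.
\end{equation}
In particular, one of the $n_j$ equals $1$.

\step{The weight $x$.} We claim that, up to exchanging the indices,
\begin{equation}\label{xlist}
x=a-a_2'\ \text{ and }\ n_2=1,\qquad\text{or}\qquad x=a-a_1'-a_2'\ \text{ and }\ n_1=n_2=\beta'=1.
\end{equation}
Put $\xi=x-a$, so that $u(x,b_j)=L_j+\beta_j\xi$. Suppose $b_1$ has type $2$ at $x$. By (E), $x$ replaces $b_2$ in both frames $T'\cup a_i'$. Then $n_1=0$ by (F), and $b_2$ has type $2$ at $x$ by (E), so $\xi_2=0$. The second coordinate of $u(x,b_1)$ is then $-1$, a contradiction. So $b_j$ has type $j$ or $3$ at $x$.

If $b_2$ has type $3$, then $x$ replaces $b'$ in $\{a,a_1',b_2,b'\}$ by (E), and hence
\begin{equation}\label{three}
n_2+\beta_2\xi_3=1,\qquad \varphi(\xi)=1.
\end{equation}
If both $b_j$ have type $3$, then \eqref{three} and its counterpart for $b_1$ give $\xi_3=0$, and then the second alternative of \eqref{xlist}.

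Otherwise we may assume that $b_1$ has type $1$. Then $\xi_1=0$, and by (E) the weight $x$ replaces $a$ in $T'\cup a_2'$. Suppose $\xi_3\ne0$. Then
\[
b'+\beta'a_2'=L_2+(1-\beta'n_2)L_1
\]
lies in the span of $b_1$ and $b_2$, which forces $\beta'n_2\ge2$. If $b_2$ has type $2$, then also $\beta'n_1\ge2$, contrary to \eqref{pent}. If it has type $3$, then \eqref{three} gives $\xi_3<0$ and $n_2\ge1-\xi_3$. Since $\xi_2=\beta'\xi_3-m\le-2$, we get $\varphi(\xi)>1$, again a contradiction. So $\xi=(0,-m,0)$ and $b_2$ has type $3$. Now \eqref{three} gives $n_2=m=1$, proving \eqref{xlist}.

\step{The weight $x'$.} Since $r'$ is contractible, $x'$ has type $1$ or $2$ at $a$. Suppose it has type $1$. Then the polygon of $T\cup\{a,x',b_2\}$ is a quadrilateral, because $\{a,x',a_2',b_2\}$ cannot be a frame. So $\{a,x',b',b_2\}$ is a frame. By (D) and $r'(x')=1$,
\begin{equation}\label{xprime}
u(a,x')=(1,k,k),\qquad\text{with $k=0$ unless $\beta'=n_2=1$.}
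\end{equation}
The symmetric statements hold for type $2$.

\step{Excluding $x=a-a_1'-a_2'$.} We may assume that $x'$ has type $1$ at $a$. In the frame $\{a,x',a_2',b'\}$,
\[
x=(1-m')a-x'+(k-1)a_2'+kb',
\]
so $k$ is $1$ or $2$.

If $k=2$, then $\{x,x',a,b'\}$ is a frame, and $u(x,x')=(1-m',2-m',2)$ forces $m'=1$. Hence
\[
b_1\equiv(1-\beta_1)a+3b',\qquad b_2\equiv-\beta_2a-b'.
\]
Neither $b_j$ can replace $a$ in this frame, so $|S|\ne2$. If $|S|=3$, then $(\beta_1-1)g(a)=2$ and $\beta_2g(a)=-2$, which is impossible.

If $k=1$, then $b'\equiv(m'-1)a$. Since $x,x',b'$ are part of a basis, $m'=2$. We find
\[
x=b_1+b_2+(\beta_1+\beta_2-3)a-2x',\qquad b_1+b_2\equiv(3-\beta_1-\beta_2)b'.
\]
Applying $g$ shows that $|S|\ne3$, so $S\cup R$ contains exactly two frames. The congruence shows that they do not differ by exchanging $b_1$ and $b_2$. So one of them is $\{x,x',b_1,b_2\}$, and $x$ replaces $a$ in $T'\cup x'$. Then $\beta_1+\beta_2=4$ and $b'\equiv-b_1-b_2$, so $b'$ can replace neither $b_j$ in this frame, a contradiction.

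\step{The alternative $x=a-a_2'$.} We first show that $x'$ has type $1$ at $x$ and satisfies \eqref{xprime}. If $x'$ has type $1$ at $a$, this holds because $x$ must replace $a$ in $\{a,x',a_2',b'\}$. If $x'$ has type $2$ at $a$, then $u(x,x')=(k,1-m',k)$, so $k=\beta'=n_1=1$. Extend the form $t_3-t_1$ from $\ker r$ to $\Lambda$ by sending $a$ to $0$. It is $\ge0$ on the frame $\{a,x',b',b_1\}$ and $\le0$ on $\{x,x',a_1',a_2'\}$. So $x'$ does not have type $3$ at $x$, and the assertion holds again. Thus $\{x,x',a_2',b'\}$ is a frame, and
\[
a\equiv a_2',\qquad a_1'\equiv(m'-k)a_2'-kb'.
\]

Choose a frame $\{x,x',y,b'\}$ in $S\cup R$. Here $y=d$ if $|S|=3$, and $y$ is $b_1$ or $b_2$ otherwise. The weight $y$ replaces $a_2'$ in $\{x,x',a_2',b'\}$.

Suppose that $r(y)<0$. By (D), $y$ does not have type $1$ at $x$. So either $y=b_2$, or $y=d$ and $r'(d)<0$. We claim that
\[
u(a,y)=(t,\epsilon,1)\quad\text{with }\epsilon\in\{0,1\},\qquad\text{and $tn_1=0$ if $y=d$.}
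\]
For $b_2$ this is \eqref{L}, with $t=\beta'-1$. If $d$ has type $j\le2$ at $a$, the polygon of $T\cup\{a,d,b_{3-j}\}$ shows that $d$ replaces $b_j$ in both frames $T'\cup a_i'$. Then $n_{3-j}=0$ by (F). So $j=2$, $n_1=0$, and $d-b_2$ is in the span of $a,a_1',a_2'$, which gives the claim. If $d$ has type $3$ at $a$, the polygons of $T\cup\{a,d,b_j\}$ are both quadrilaterals, and (D) gives $\epsilon=tn_1=0$.

It follows that $u(x,y)=(t,-z,1)$ with $z\ge0$, so $y$ has type $3$ at $x$. Since $y$ replaces $a_2'$, we have $t(m'-k)=1+z$, and
\[
y\equiv a_2'+(1-tk)b',\qquad a_1'\equiv(m'-k)y+\bigl(k(1+z)-m'\bigr)b'.
\]
By (G), the last coefficient is $1$. So $k>0$, $\beta'=1$, and $t\ne0$. This excludes $y=b_2$. For $y=d$ we get $n_1=0$ and $g(a_1')=1$, and $t<0$ because $r'(d)<0$. Now $b_1\equiv a_1'-(1+\beta_1)a_2'$ gives $g(a_2')=0$. Hence $g(d)=1-tk>0$, a contradiction.

Therefore $y=d$ and $r(d)=1$. Applying the results above to $d$ in place of $x$, we get $d=a-a_1'$, $n_1=n_2=\beta'=1$, and $u(a,x')=(1,1,1)$. Then $d\equiv(2-m')a_2'+b'$, so $m'=1$. Thus $g=-1$ on $a,a_1',a_2'$, and $g(b_j)=1$ gives $\beta_j=1$. These relations are symmetric under exchanging the two indices together with $x$ and $d$, so we may assume that $x'$ has type $2$ at $a$. Put
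\[
(e_1,f_1,c_1)=(b',a_1',a_2'),\quad (e_2,f_2,c_2)=(a,b_1,b_2),\quad (e_3,f_3,c_3)=(x',x,d).
\]
These are the weights of Proposition~\ref{minimal} with $\kappa=1$, and we have seen that $C_1,C_2,C_3,B_1,B_2$ are frames. Finally, $f_3=e_1+f_1-e_3$ cannot replace $e_1$ in $B_1$, since $g$ is effective. So $B_3$ is a frame, and the proposition holds in this case.

\step{Case 4: $T'=\{a_1,a_2,b\}$, with $r(a_j)=1$ and $r(b)=-\beta<0$.}
The polygon of $T\cup T'$ is a hexagon. We may assume that $b$ has type $j$ at $a_j$. Then $b'$ replaces $a_j$ in $T'\cup a_j'$, so the notation is symmetric in $r$ and $r'$. The vectors $L_j=u(a_j,b)$ again have the form \eqref{L}, and $L_1-L_2=\beta(a_1-a_2)$. Since $a_2$ replaces $b'$ in $\{a_1,b,a_2',b'\}$,
\begin{equation}\label{hex}
n_1+n_2-\beta'n_1n_2=\beta.
\end{equation}
We claim that, up to exchanging the indices, one of the following holds.
\[
\begin{array}{lll}
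\text{(i)}& x=a_1-ma_2', & a_2'=a_1'+b+\beta a_2;\\
\text{(ii)}& x=a_1-a_1'-(m-1)a_2', & a_2'=a_1'+b+a_2,\quad \beta=1;\\
\text{(iii)}& x=a_1-a_1', & a_1+b=a_1'+b',\quad \beta=\beta'=1;\\
\text{(iv)}& x=a_1-a_1', & a_1=a_2+b'+2a_1',\quad \beta\ge2,\ \beta'=2.
\end{array}
\]
Let $u=u(x,b)=L_j+\beta(x-a_j)$. If $b$ has type $1$ at $x$, then by (E) the weight $x$ replaces $a_1$ in both frames $T'\cup a_i'$. So $n_2=0$ by (F), and the first and third coordinates of $x-a_1$ vanish. This is (i), and type $2$ is symmetric.

If $b$ has type $3$, then $x$ replaces $a_j$ in $T'\cup a_j'$ for each $j$. So $u-L_j$ is in the span of $L_{3-j}$ and $a_j'$. With \eqref{hex} and $u_3=1$, this gives
\[
n_1u_1=n_2u_2=1-\beta.
\]
If $\beta=1$, we may assume that $n_1=1$, so $u_1=0$. Then either $n_2=0$, which is (ii), or $\beta'=1$ and $u_2=0$, which is (iii). If $\beta\ge2$, each $u_j$ is congruent to $1$ modulo $\beta$, so each $n_j$ is $1$ or $1-\beta$. By \eqref{hex}, we may assume that $(n_1,n_2)=(1,1-\beta)$ and $\beta'=2$. This is (iv), and the claim is proved.

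The same list applies to $x'$, with primed and unprimed letters exchanged. If (iii) held for both, then $x=b'-b=-x'$, contrary to (C). So, using the symmetries, we may assume that $a_2'=a_1'+b+\beta a_2$. Then
\[
n_2=0,\qquad n_1=\beta,\qquad a_1-a_2=(2/\beta,\ \beta'-2/\beta,\ 1).
\]
The lists now show that $x$ is given by (i) or (ii), and that $x'$ is one of
\[
a_1'-a_1,\qquad a_2'-m'a_1\ \ (\beta\beta'=2),\qquad a_2'-a_2-(m'-1)a_1\ \ (\beta=2).
\]
Since $h(a_2')>h(a_1')$ and $h(x)>0$, we have $h(a_1)>h(a_1')$, which excludes the first. In case (i) we also have $h(a_1)>h(a_2')$, and therefore
\begin{equation}\label{last}
\beta=2,\qquad x=a_1-ma_2',\qquad x'=a_2'-a_2.
\end{equation}
In case (ii) we get $\beta'=2$, $x'=a_2'-m'a_1$, and $m=1$. This is the same situation with both primes and indices exchanged. So assume \eqref{last}.

Since $x=a_1-ma_2-mx'$, the weight $x$ replaces $a_1$ in $T'\cup x'$, and $\{x,x',a_2,b\}$ is a frame. With $j=m+1-\beta'$, we have
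\[
a_2'\equiv a_2,\qquad a_1'\equiv-a_2-b,\qquad b'\equiv b+ja_2,\qquad u(x,x')=(1,\beta'-m,1).
\]
If $x'$ had type $3$ at $x$, the coefficient of $b$ would violate (B). If it had type $2$, then $j=0$ and the coefficient of $a_2$ would violate (B). So $x'$ has type $1$, and $\{x,x',a_2',b'\}$ is a frame. If $|S|=2$, then $\{x,x',b,b'\}$ is also a frame, and (A) gives both $j=1$ and $j=-1$.

So $|S|=3$ and $d\equiv a_2'+ib'$ for some integer $i$. Then $g(a_2)=-i$ and $ij=0$. If $r(d)=1$, then $d$ is given by (i) and replaces $a_1$ in $T'\cup x'$, as $x$ does, contrary to (D). If $r'(d)=1$, then $d=x'$, which is impossible. Hence $r(d)=-\alpha<0$ and $r'(d)<0$, and
\[
u(x,d)=(t,\ 1+t(\beta'-m),\ i+t)
\]
for some integer $t$. By (D), $d$ has type $2$ or $3$ at $x$.

If $d$ has type $3$, then $g(a_1')=1$ by (G), so $i=2$, $j=0$, and $t=-1$. Then $u(a_2,d)=(-1-\alpha,0,1-\alpha)$ has no coordinate equal to $1$, contrary to (A).

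If $d$ has type $2$, then $t(\beta'-m)=0$, and $u(a_1,d)=(t,1+\alpha m,i+t)$ must have a coordinate equal to $1$. So either $\beta'=m$, $i=0$, $t=1$, or $t=0$, $i=1$, $\beta'=m+1$. Both give $r'(d)=t+1+\alpha m-\beta'\ge0$, a contradiction. Case 4 does not occur, and Proposition~\ref{minimal} is proved. \qed

\head{The nef cone.}
We now prove Theorem~\ref{four}. Let $X$ be any nonprojective smooth, complete toric variety of Picard number four. Applying Proposition~\ref{minimal} to a minimal nonprojective invariant subvariety, we find that $X$ has weights $e_i,f_i,c_i$ and frames $B_i,C_i$ as described there. Write a class as $tH-\sum t_iE_i$, and put
\[
\psi=t-t_1-t_2-t_3,\qquad r_i=t_{i+1}-t_{i-1}.
\]
The form $r_i$ is $\ge0$ on $C_i$, so it is positive somewhere on every frame.

\begin{lemma}\label{list}
Every weight of $X$ has class $E_i$, or $E_i-E_j$, or $H-\sum_{i\in I}E_i$ with $I\ne\emptyset$.
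\end{lemma}

\begin{proof}
Let $w=tH-\sum t_iE_i$ be a further weight. Expanding $c_i$ and $w$ in the basis $B_i$ shows that the fan of the surface corresponding to $B_i\cup\{c_i,w\}$ has its ray generators among the following vectors.
\[
\begin{array}{cccccc}
c_i&w&e_{i-1}&e_{i+1}&e_i&f_i\\
(1,0)&(0,1)&(-1,-t_{i-1})&(-1,-t_{i+1})&(1,-t_i-\psi)&(\kappa,-\psi)
\end{array}
\]
The neighbors of $w$ are $c_i$ and $e_{i-1}$. The rest of the polygon is a clockwise path from $c_i$ to $e_{i-1}$, along which consecutive determinants are $-1$. Its first step goes to the weight that $w$ replaces in $B_i$. If $e_{i+1}$ occurs, it comes just before $e_{i-1}$, and then $t_{i+1}=t_{i-1}+1$.

Suppose first that $\{e_1,e_2,e_3,w\}$ is a frame. Then $\psi=1$, and each of the three paths goes first to $f_i$. The determinants show that, for each $i$,
\[
t_{i-1}=0,\qquad\text{or}\quad t_{i+1}=t_{i-1}+1,\qquad\text{or}\quad (t_{i-1},t_i)=(-1,1).
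\]
So the largest $t_i$ is $0$, and $(t_1,t_2,t_3)$ is a rotation of $(0,0,-1)$, $(0,-1,-2)$, or $(0,0,0)$. The first gives $w=E_3$. The second gives $-w=e_3+(H-E_2-E_3)$, which is a sum of weights, contrary to (C).

The third gives $w=H=e_i+f_i$. Since $r_{i-1}$ is effective, $w$ replaces $f_i$ in $C_i$, and since $r_{i+1}$ is effective, $\kappa=1$. In the new frame, $c_{i-1}=e_i+e_{i+1}-w$ replaces $e_{i+1}$, again because of $r_{i-1}$. Next, $c_{i+1}=c_i-c_{i-1}+2e_i-w$ replaces $c_i$. So $\{w,e_i,c_{i-1},c_{i+1}\}$ is a frame for each $i$. The form $t_1-t_2-t_3$ is $\ge0$ on the first of these frames and $\le0$ on the second, contrary to (B).

Suppose now that no path goes first to $f_i$. If the $i$th path goes first to $e_{i-1}$, then $t_{i-1}=1$. If it goes first to $e_{i+1}$, then $(t_{i-1},t_{i+1})=(0,1)$. If it goes first to $e_i$, then $t_i+\psi=1$, and $t_i>t_{i+1}$ because $r_{i-1}$ is effective. In this last case there are three ways to continue.
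\begin{itemize}
\item The path continues to $e_{i-1}$. Then $t_{i-1}=0$.
\item It continues to $e_{i+1}$. Then $(t_{i-1},t_{i+1})=(-1,0)$.
\item It continues to $f_i$. Then $\psi=\kappa+1$, $t_i=-\kappa$, and the next vector is $(-1,1)$. So $t_{i-1}=-1$ and $t=t_{i+1}<-\kappa$. Now $-w-\kappa c_{i-1}-c_i$ is a nonnegative combination of $e_{i+1}$, $f_i$, and $f_{i-1}$, contrary to (C).
\end{itemize}
In particular, every $t_j$ is $-1$, $0$, or $1$. If the $i$th path goes first to $e_i$, these conditions leave only
\[
w\in\{H-E_i,\ E_{i+1},\ E_{i+1}-E_i,\ E_{i-1}-E_i\}.
\]

Otherwise we may assume that $t_2=t_3=1$ and $t_1\in\{0,1\}$. Then $w$ replaces $e_3$ in $B_1$ and $e_2$ in $B_3$. In the frame $\{w,e_1,e_2,f_1\}$, the weight
\[
f_3=(t-1)e_1+(t-1-t_1)f_1+e_2-w
\]
cannot replace $f_1$, since $w$ does not replace $e_3$ in $B_3$. It cannot replace $e_1$, since $r_3$ is effective. So $\{w,e_1,f_1,f_3\}$ is a frame. In it, $f_2=te_1+(t-t_1)f_1-w-f_3$ replaces $e_1$ or $f_1$, and it cannot replace $f_1$ when $t_1=1$, since $r_2$ is effective. Hence $t=1$, and $w$ is as claimed.
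\end{proof}

We claim that the nef cone is spanned by $H$ and
\[
H'=e_1+e_2+e_3=3H-E_1-E_2-E_3.
\]
Both classes lie in the cone spanned by each $B_i$. Let $s$ belong to the dual basis of any frame. We must show that $s(H)$ and $s(H')$ are nonnegative. Put $\sigma_i=s(E_i)$ and $\eta=s(H)$. By Lemma~\ref{list}, these numbers satisfy three independent equations of the forms
\[
\sigma_i=0,\qquad \sigma_i=\sigma_j,\qquad \textstyle\sum_{i\in I}\sigma_i=\eta.
\]
We solve them by considering in turn whether some $\sigma_i$ equals $0$, some $\sigma_i$ equals $\eta$, or neither. Up to scaling and permuting the $\sigma_i$, the solutions are
\[
\begin{array}{ll}
\eta=1:&\sigma\in\{0,1\}^3,\ \ (1,1,-1),\ \ (\tfrac12,\tfrac12,0),\ \ (\tfrac12,\tfrac12,1),\ \ (\tfrac12,\tfrac12,\tfrac12),\ \ (\tfrac13,\tfrac13,\tfrac13);\\[3pt]
\eta=0:&\sigma=(-1,0,0),\ \ (-1,-1,0),\ \ (1,-1,0).
\end{array}
\]
The last form vanishes on $H$ and $H'$. Each of the others is $\ge0$ on some $B_i$, so by (B) only its positive multiples are effective. Hence $s(H),s(H')\ge0$, and both classes are nef.

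Conversely, a nef class has $r_i\ge0$ for all $i$, so $t_1=t_2=t_3$ and the class is $\psi H+t_2H'$. Here $\psi$ and $t_2$ are coordinates in the basis $B_1$, so both are nonnegative. Finally, $3H=\sum(e_i+f_i)$ lies in the interior of the effective cone, so $H$ is big. This proves Theorem~\ref{four}, and with it Theorem~\ref{main}. \qed

\vspace{10pt}

In particular, every smooth, complete toric variety of Picard number at most four admits a birational morphism to a projective toric variety. The proof also shows that such a variety is projective as soon as all of its invariant subvarieties of dimension at most five are projective. Smoothness cannot be dropped from Theorem~\ref{main}: the simplicial fan $\Sigma$ of \cite[Example 1]{FP} gives a complete threefold of Picard number three with zero nef cone.

\begin{thebibliography}{99}

\bibitem{BH} F.~Berchtold and J.~Hausen, \emph{Bunches of cones in the divisor class group: a new combinatorial language for toric varieties}, Int. Math. Res. Not. (2004), 261--302.

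\bibitem{Casagrande} C.~Casagrande, \emph{Contractible classes in toric varieties}, Math. Z. \textbf{243} (2003), 99--126.

\bibitem{CJV} S.~Choi, H.~Jang, and M.~Vall\'ee, \emph{Complete non-singular toric varieties with Picard number 4}, arXiv:2504.18134.

\bibitem{CP} S.~Choi and H.~Park, \emph{Wedge operations and torus symmetries}, Tohoku Math. J. \textbf{68} (2016), 91--138.

\bibitem{Ewald} G.~Ewald, \emph{Spherical complexes and nonprojective toric varieties}, Discrete Comput. Geom. \textbf{1} (1986), 115--122.

\bibitem{Fujino} O.~Fujino, \emph{On the Kleiman--Mori cone}, Proc. Japan Acad. Ser. A \textbf{81} (2005), 80--84.

\bibitem{FP} O.~Fujino and S.~Payne, \emph{Smooth complete toric threefolds with no nontrivial nef line bundles}, Proc. Japan Acad. Ser. A \textbf{81} (2005), 174--179.

\bibitem{FS1} O.~Fujino and H.~Sato, \emph{Smooth projective toric varieties whose nontrivial nef line bundles are big}, Proc. Japan Acad. Ser. A \textbf{85} (2009), 89--94.

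\bibitem{FS2} O.~Fujino and H.~Sato, \emph{On non-projective complete toric varieties}, arXiv:2412.02392.

\bibitem{KS} P.~Kleinschmidt and B.~Sturmfels, \emph{Smooth toric varieties with small Picard number are projective}, Topology \textbf{30} (1991), 289--299.

\bibitem{Oda} T.~Oda, \emph{Torus embeddings and applications}, based on joint work with K.~Miyake, Tata Institute of Fundamental Research, Bombay, 1978.

\bibitem{Payne} S.~Payne, \emph{A smooth, complete threefold with no nontrivial nef line bundles}, arXiv:math/0501204.

\bibitem{RT} M.~Rossi and L.~Terracini, \emph{A $\mathbb{Q}$-factorial complete toric variety with Picard number 2 is projective}, arXiv:1504.03850.

\end{thebibliography}

\end{document}
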